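\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\calA}{\mathcal A}
\newcommand{\Sg}{\varSigma}
\newcommand{\gap}{\mathfrak G}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\LARGE\bfseries
The sharp CFL condition for explicit time-discretisation of elasto-plastodynamics at small strains.
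\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:} The leap-frog scheme with return mapping (Wilkins' scheme) is the standard explicit method for waves in elasto-plastic solids. Its time step is normally chosen from the linear CFL condition $\tau\omega_h<2$, where $\omega_h$ is the highest elastic eigenfrequency of the mesh. It is shown that the limit for convergence on general meshes is $\sqrt2$ instead of $2$. For $\tau\omega_h\le\kappa<\sqrt2$, stability and strong convergence are proved for finite-energy data and every convex flow potential, including perfect plasticity without any viscosity, together with error estimates. For every $\kappa>\sqrt2$, there is a homogeneous perfectly plastic bar with smooth data whose exact stress stays near the yield stress while the computed stress collapses to nearly zero under mesh refinement. A mid-point return mapping restores convergence for all $\kappa<2$.

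\section{Introduction -- leap-frog with return mapping}

Impacts and waves in inelastic solids are mostly computed by explicit methods. A model problem is the dynamic Prandtl--Reuss system for the velocity $v$ and the stress $\sigma$,
\begin{align}\label{PR}
\varrho\dot v-{\rm div}\,\sigma=\varrho f,\qquad
\mathbb C^{-1}\dot\sigma+N_K(\sigma)\ni e(v).
\end{align}
Here $\varrho$ is the mass density, $\mathbb C$ the elasticity tensor, $e(v)$ the symmetric gradient, and $N_K$ the normal cone to the closed convex set $K$ of admissible stresses. The usual algorithm goes back to Wilkins \cite{Wil}. It makes an elastic leap-frog step for the stress, projects the result to $K$, and then updates the velocity:
\begin{align}\label{W}
\sigma^k={\rm Proj}_K\big(\sigma^{k-1}+\tau\mathbb Ce(v^{k-1})\big),\qquad
\varrho\frac{v^k-v^{k-1}}\tau-{\rm div}_h\sigma^k=\varrho f^k.
\end{align}
Let $\omega_h$ be the highest eigenfrequency of the spatially discretised elastic body. Without the projection, \eqref{W} is stable under the Courant--Friedrichs--Lewy (CFL) condition
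\begin{align}\label{CFL}
\tau\omega_h\le\kappa
\end{align}
with any $\kappa<2$. Since yielding only lowers the tangent stiffness, the same condition is used in plasticity, cf.\ \cite{BLM}. If $K=-K$, it even implies a discrete energy inequality. We will show that it nevertheless does not imply convergence, and we will find the condition that does:
\begin{itemize}
\item[(A)] If $\kappa<\sqrt2$, the scheme converges strongly in the energy norm, uniformly in time, for finite-energy data and any convex flow potential (Theorem~\ref{thm-conv}). The error due to time stepping is of the optimal order $\tau^{2/3}$ for data in the domain of the generator (Theorem~\ref{thm-stab}). For rate-independent plasticity with periodic $H^1$-data, the total error is $O(h^{1/2}+\tau^{2/3})$ (Theorem~\ref{thm-rate}).
\item[(B)] If $\kappa>\sqrt2$, the scheme need not converge, even weakly. This happens already for a homogeneous bar with $K=[-1,1]$, fixed $C^\infty$-data, and quasi-uniform meshes (Theorem~\ref{thm-fail}).
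\item[(C)] If the flow rule is imposed at the average of two consecutive stresses, the scheme remains explicit and (A) holds for all $\kappa<2$ (Proposition~\ref{prop-mid}).
\end{itemize}

The difficulty is that the leap-frog energy pairs the plastic strain increment with $\frac12(\sigma^k{+}\sigma^{k-1})$, whereas the flow rule holds at $\sigma^k$. We compensate for this half-step shift by a test which is nonlocal in time. Our test works when every elastic mode needs more than four steps per period, and this means exactly $\tau\omega_h<\sqrt2$.

Section~\ref{sec-model} sets up a class of models containing \eqref{PR}. The scheme and its energetics are described in Section~\ref{sec-scheme}, and (A) and (C) are proved in Section~\ref{sec-anal}. Section~\ref{sec-exa} lists particular materials, and Section~\ref{sec-fail} contains the counterexample (B).

The closest earlier work is by Roub\'\i\v cek, Panagiotopoulos and Tsogka \cite{RPT}, see also \cite{RT}. They prove weak* convergence of subsequences for a related explicit staggered scheme. The dissipation potential in \cite{RPT} must grow at least quadratically, which leaves rate-independent plasticity open; see also Remark~\ref{rem-RPT}. Projection schemes with Kelvin--Voigt viscosity and without space discretisation are studied in \cite{AM}. Finite-volume schemes with projection, which have numerical viscosity, are analysed in \cite{DLS}. We are not aware of an earlier convergence proof or counterexample for the undamped scheme \eqref{W} in perfect plasticity.

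Several tools are borrowed. The nonlocal test is a multiplier of the type introduced in control theory by O'Shea, Zames and Falb, and Willems and Brockett \cite{OS,ZF,WB}. Obstructions to such multipliers are linked to periodic counterexamples in \cite{ZCH,SC}. We factorise the multiplier as in the theory of random walks \cite{Fel}. Comparison with an averaged exact solution follows the idea of Kuznetsov \cite{Kuz}, and the use of convexity gaps is related to \cite{NSV}. The value $\tau\omega=\sqrt2$ is also known in molecular dynamics as a resonance of the leap-frog method \cite{SMSS}.

\section{Internal variables in the velocity/stress formulation}\label{sec-model}

Let $d\le3$ and $I=[0,T]$. Let $\varOmega$ be either the torus $\R^d/\Z^d$ or a bounded Lipschitz polyhedron, with $\varGamma_{\rm D}$ a possibly empty union of its faces. The generalised stress $\Sg=(\sigma,\chi)\in\mathbb S:=\R^{d\times d}_{\rm sym}\times\R^m$, $m\ge0$, also contains the forces $\chi$ conjugate to hardening variables. We consider
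\begin{subequations}\label{model}
\begin{align}
&\varrho\dot v-{\rm div}\,\sigma=\varrho f,\qquad
\mathbb A\dot\Sg+\partial\psi(\Sg)\ni(e(v),0)+\mathbb Ag&&\text{in }\varOmega,\\
&v=0\ \text{ on }\varGamma_{\rm D},\qquad\sigma\vec n=0\ \text{ on }\partial\varOmega\setminus\varGamma_{\rm D}.
\end{align}
\end{subequations}
Here $\varrho>0$, the compliance $\mathbb A$ is symmetric and positive definite, and the flow potential $\psi:\mathbb S\to[0,\infty]$ is convex and lower semicontinuous with $\psi(0)=0$. No growth condition is imposed. The data $\varrho,\mathbb A,\psi$ are independent of $x$ on each of finitely many polyhedral subdomains. The term $g$ describes imposed strain rates, such as those arising from a moving support.

Let $\calH=L^2(\varOmega;\R^d)$ and $\calS=L^2(\varOmega;\mathbb S)$ carry the scalar products weighted by $\varrho$ and $\mathbb A$, and let $\calX=\calH\times\calS$. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for all these products and norms. Let $V$ be the $H^1$-closure of the smooth fields vanishing on $\varGamma_{\rm D}$, and put
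$$
Bv=\mathbb A^{-1}(e(v),0)\ \text{ for }v\in V,\qquad\varPsi(\Sg)=\int_\varOmega\psi(\Sg)\dd x.
$$
The adjoint is $B^*\Sg=-\varrho^{-1}{\rm div}\,\sigma$, with the traction condition included in its domain $D(B^*)$. With $U=(v,\Sg)$, $F=(f,g)$ and $AU=(B^*\Sg,-Bv)$, the system reads
\begin{align}\label{abs}
\dot U+AU+(0,p)=F,\qquad p\in\partial\varPsi(\Sg),\qquad U(0)=U_0.
\end{align}
In perfect plasticity, $e(v)$ and $p$ may be only measures \cite{AL}. Following Duvaut and Lions \cite{DL}, we therefore put the derivative on the stress. We write $(B^*\Sg,\xi)\in\calA(v,\Sg)$ if $\Sg\in D(B^*)$, $\varPsi(\Sg)<\infty$, and
\begin{align}\label{VI}
\varPsi(\varXi)-\varPsi(\Sg)\ge\la\xi,\varXi{-}\Sg\ra+\la v,B^*(\varXi{-}\Sg)\ra\quad\text{for all }\varXi\in D(B^*).
\end{align}

\begin{definition}[Weak solution.]\label{def}
A strong solution is a function $U\in W^{1,1}(I;\calX)$ with $\dot U+\calA U\ni F$ a.e.\ on $I$. A weak solution with the load $F\in L^1(I;\calX)$ is a limit in $C(I;\calX)$ of strong solutions whose loads converge to $F$ in $L^1(I;\calX)$.
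\end{definition}

Adding two inequalities \eqref{VI} shows that $\calA$ is monotone. It is maximal, because $(v,\Sg)=({\rm Id}+\lambda\calA)^{-1}(f,g)$, $\lambda>0$, is obtained by taking $v=f-\lambda B^*\Sg$ with $\Sg$ the unique minimiser on $D(B^*)$ of
\begin{align}\label{res}
\lambda\varPsi(\Sg)+\tfrac12|\Sg-g|^2+\tfrac12|\lambda B^*\Sg-f|^2.
\end{align}
By \cite[Ch.\,III]{Bre}, there is thus a unique weak solution for each $U_0\in\overline{D(\calA)}$ and $F\in L^1(I;\calX)$. It is a Lipschitz continuous strong solution if $U_0\in D(\calA)$ and $F\in W^{1,1}(I;\calX)$. Any two weak solutions satisfy
\begin{align}\label{contr}
|U(t)-\wt U(t)|\le|U_0-\wt U_0|+\|F-\wt F\|_{L^1(I;\calX)}.
\end{align}

The set $\overline{D(\calA)}$ contains every $U=(v,\Sg)\in\calX$ with $\varPsi(\Sg)<\infty$. Indeed, after cutting off and mollifying in each subdomain, we may assume $v\in V$ and $\Sg\in D(B^*)$. Then $U_\lambda=({\rm Id}+\lambda\calA)^{-1}U$ satisfies $|U_\lambda|\le|U|$, and \eqref{VI} gives $|U-U_\lambda|^2\le\lambda(\varPsi(\Sg)+\la\Sg_\lambda,Bv\ra-\la v_\lambda,B^*\Sg\ra)\to0$ for $\lambda\to0$.

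\section{The staggered scheme and its energetics}\label{sec-scheme}

We use shape-regular simplicial meshes of size $h$ which resolve $\varGamma_{\rm D}$ and the subdomains. Let $V_h\subset V$ consist of the continuous piecewise affine fields and $\calS_h\subset\calS$ of the piecewise constant fields. For $w\in V_h$, let $w^\flat$ be the function which equals the nodal value of $w$ on each barycentric dual cell. Then $\frac12|w^\flat|^2$ is the kinetic energy with lumped masses, and $|w|\le|w^\flat|$ and $|w-w^\flat|\le Ch\|\nabla w\|_{L^2}$. Put
$$
\calH_h=\{w^\flat;\ w\in V_h\},\quad\calX_h=\calH_h\times\calS_h,\quad B_hw^\flat=Bw\in\calS_h,\quad\omega_h=\|B_h\|,
$$
and let $\varPsi_h$ be the restriction of $\varPsi$ to $\calS_h$. Let $\varPi_h:\calS\to\calS_h$ take element averages. Define $Q_h:\calH\to\calH_h$ by $\la Q_hy,w^\flat\ra=\la y,w\ra$ for $w\in V_h$, so that the values of $Q_hy$ at the free nodes are local weighted averages of $y$. Both operators have norm at most one and converge strongly to the identity. The definitions and Jensen's inequality give
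\begin{align}\label{comm}
B_h^*\varPi_h\varXi=Q_hB^*\varXi\quad\text{and}\quad\varPsi(\varPi_h\varXi)\le\varPsi(\varXi)\qquad\text{for }\varXi\in D(B^*).
\end{align}
The scheme starts from $U^0_h=(Q_hv_0,\varPi_h\Sg_0)$. With $(f^k,g^k)$ the mean of $F_h=(Q_hf,\varPi_hg)$ over $I_k=((k{-}1)\tau,k\tau)$, it computes $U_h^k=(v^k,\Sg^k)$ in three steps:
\begin{subequations}\label{scheme}
\begin{align}
&\text{1) elastic trial stress:}&&\Sg^k_{\rm tr}=\Sg^{k-1}+\tau B_hv^{k-1}+\tau g^k,\\
&\text{2) return mapping:}&&\Sg^k=\Sg^k_{\rm tr}-\tau p^k\ \text{ with }\ p^k\in\partial\varPsi_h(\Sg^k),\label{ret}\\
&\text{3) velocity:}&&v^k=v^{k-1}-\tau B_h^*\Sg^k+\tau f^k.
\end{align}
\end{subequations}
Step 2 is uniquely solvable, separately on each element. For \eqref{PR}, this is the scheme \eqref{W}.

Write $b=\tau B_h$. Both the scheme and the equations for its error have the form
\begin{align}\label{lin}
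s^n=s^{n-1}+bw^{n-1}-q^n+\gamma^n,\qquad w^n=w^{n-1}-b^*s^n+\varphi^n,
\end{align}
with an inelastic increment $q^n$ and sources $\gamma^n,\varphi^n$. Let $\|b\|\le\kappa<2$. Using the singular value decomposition, and appending zero coordinates if necessary, we identify the spaces for $s$ and $w$ with one Euclidean space in which
$$
b=2\sin(\Theta/2),\qquad\Theta\text{ diagonal with entries in }[0,\theta_\kappa],\quad\theta_\kappa:=2\arcsin(\kappa/2).
$$
In terms of the complex amplitude $Z^n=\ee^{-\ii\Theta/2}s^n-\ii w^n$, the system \eqref{lin} becomes
\begin{align}\label{Z}
Z^n=\ee^{\ii\Theta}Z^{n-1}-\ee^{\ii\Theta/2}(q^n-\gamma^n)-\ii\varphi^n,\qquad s^n=\cos(\Theta/2)^{-1}{\rm Re}\,Z^n.
\end{align}
Twice the leap-frog energy is
\begin{align}\label{norm}
\|(w,s)\|_\tau^2:=|Z|^2=|w|^2+|s|^2+\la bw,s\ra.
\end{align}
It lies between $(1\pm\kappa/2)(|w|^2+|s|^2)$. Since $Z^n+\ii\varphi^n=\ee^{\ii\Theta/2}s^n-\ii w^{n-1}$, we have the energy identity
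\begin{align}\label{energy}
|Z^n+\ii\varphi^n|^2-|Z^{n-1}|^2=-\la q^n-\gamma^n,s^n+s^{n-1}\ra.
\end{align}
Suppose that $\psi$ is the indicator function of a set $K=-K$ and that $g=0$. Then $\la p^k,\Sg^k+\Sg^{k-1}\ra\ge0$ for admissible $\Sg^{k-1}$, and so, for every $\kappa<2$,
\begin{align}\label{sym}
\|U_h^k\|_\tau\le\|U_h^{k-1}\|_\tau+\tau|f^k|.
\end{align}
For a non-symmetric $K$, or for the difference of two solutions, the right-hand side of \eqref{energy} has no sign.

\section{Numerical stability, convergence, and error estimates}\label{sec-anal}

Let $0<\kappa<\sqrt2$, so that $\theta_\kappa<\pi/2$. Up to the end of the proof of Theorem~\ref{thm-stab}, $C$ denotes constants depending only on $\kappa$. For sequences on $\Z$, we write $*$ for convolution, $\mathbf 1$ for its unit, and $\wh x(\theta)=\sum_jx_j\ee^{-\ii j\theta}$.

\begin{lemma}[A multiplier.]\label{lem-mult}
There are real sequences $L,R$ supported in $j\ge0$ with the following properties.
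\begin{itemize}
\item[\rm(i)] $\sum_j(1{+}j)^6(|L_j|+|R_j|)<\infty$, and $R$ has a summable convolution inverse supported in $j\ge0$.
\item[\rm(ii)] $L_j,R_j\le0$ for $j\ge1$, while $\sum_jL_j$ and $\sum_jR_j$ are positive. We denote the product of these two sums by $\mu$.
\item[\rm(iii)] $\sum_jR_{j-n}L_{j-m}=\delta_{nm}-a_{n-m}$ with a sequence $a\ge0$.
\item[\rm(iv)] The function $\mathfrak m(\theta)=\ee^{\ii\theta/2}\overline{\wh R(\theta)}\wh L(\theta)$ satisfies ${\rm Im}\,\mathfrak m\ge0$ on $[0,\pi]$. On $[0,\theta_\kappa]$, it is real and $\mathfrak m\ge\mu$.
\end{itemize}
\end{lemma}

\Proof Write $\sqrt{1+y}=1+\sum_{n\ge1}c_ny^n$ for $|y|\le1$. Then $(-1)^{n-1}c_n>0$ and $\sum|c_n|=1$. Consider
$$
\beta_0(\theta)=-{\rm Im}\Big(\ee^{-\ii\theta/2}\sqrt{1+\ee^{2\ii\theta}}\Big)=\sin\frac\theta2-\sum_{n\ge1}c_n\sin\big((2n{-}\tfrac12)\theta\big).
$$
As $1+\ee^{2\ii\theta}=2\ee^{\ii\theta}\cos\theta$, we have $\beta_0=0$ on $[-\frac\pi2,\frac\pi2]$ and $\beta_0=\sqrt{2|\cos\theta|}$ on $[\frac\pi2,\frac{3\pi}2]$.

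Let $8\delta=\frac\pi2-\theta_\kappa$, and convolve $\beta_0$ eight times with the uniform probability density on $[-\delta,\delta]$. This multiplies $\sin(x\theta)$ by $\zeta(x)=(\sin(\delta x)/(\delta x))^8$, and $0\le\zeta(x)<\zeta(\frac12)$ for $x>\frac12$. With $c_n'=c_n\zeta(2n{-}\frac12)/\zeta(\frac12)$, the function
$$
\beta(\theta)=\sin\frac\theta2-\sum_{n\ge1}c_n'\sin\big((2n{-}\tfrac12)\theta\big)
$$
therefore vanishes on $[0,\theta_\kappa]$ and is nonnegative on $[0,\pi]$. Put $a_{2n}=|c_n'|$ for even $n\ge2$, $a_{1-2n}=|c_n'|$ for odd $n\ge1$, and $a_j=0$ otherwise. Then $\mu:=1-\sum a_j>0$, and $a$ belongs to the convolution Banach algebra with the norm $\|x\|=\sum(1{+}|j|)^6|x_j|$. The function $\mathfrak m=\ee^{\ii\theta/2}(1-\wh a)$ has imaginary part $\beta$. On $[0,\theta_\kappa]$ it is real, and $\mathfrak m\cos(\theta/2)={\rm Re}(1-\wh a)\ge\mu$.

It remains to factorise $\mathbf 1-a$. Since $\|a^{*n}\|\le n^6(1{-}\mu)^{n-1}\|a\|$, the series $\lambda=\sum_{n\ge1}a^{*n}/n\ge0$ converges in the algebra. Split it as $\lambda^++\lambda^-$ with supports in $j\ge0$ and $j<0$. Put $L=\exp(-\lambda^+)$, $R'=\exp(-\lambda^-)$, and $R_j=R'_{-j}$. Then $R'*L=\mathbf 1-a$. This gives (i), (iii), (iv), and the claims about the sums in (ii). Finally, $\exp(\lambda^-)$ is nonnegative and supported in $j\le0$, so that $L=\exp(\lambda^-)*(\mathbf 1-a)$ is nonpositive for $j\ge1$. In the same way, $R'=\exp(\lambda^+)*(\mathbf 1-a)$ is nonpositive for $j\le-1$.\QED

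The next lemma replaces the energy identity \eqref{energy}.

\begin{lemma}[A nonlocal energy estimate.]\label{lem-lin}
Let $\|b\|\le\kappa<\sqrt2$, and let summable sequences indexed by the integers $n\le\bar n$ satisfy \eqref{lin}. Put $\varepsilon=\sum_{n\le\bar n}(|\gamma^n|+|\varphi^n|)$. If, for some $\eta\ge0$,
\begin{align}\label{Q}
\mathcal Q_N:=\sum_{n\le N}\big\la(R*q)^n,(L*s)^n\big\ra\ge-\eta^2\qquad\text{for all }N\le\bar n,
\end{align}
then $|w^n|+|s^n|\le C(\eta+\varepsilon)$ for all $n\le\bar n$.
\end{lemma}

\Proof Put $H=L*R^{-1}$, so that $\ee^{\ii\theta/2}\wh H=\mathfrak m/|\wh R|^2$. Put $G_j=\cos((j{+}\frac12)\Theta)/\cos(\Theta/2)$ for $j\ge0$ and $G_j=0$ for $j<0$. We first consider one coordinate, $\Theta=\vartheta\in[0,\theta_\kappa]$, and claim that every real summable sequence $P$ satisfies
\begin{align}\label{pos}
\sum_nP^n(G*H*P)^n\ge c\,|\wh P(\vartheta)|^2\quad\text{with }c=\frac\mu{2\max|\wh R|^2}.
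\end{align}
With $x=j+\frac12$, we have $2\cos(\vartheta/2)G_j=\cos(x\vartheta)+{\rm sgn}(x)\cos(x\vartheta)$ for all $j\in\Z$. Inserted for $G$ in the sum in \eqref{pos}, the first term gives
$$
{\rm Re}\big(\ee^{\ii\vartheta/2}\wh H(\vartheta)\big)|\wh P(\vartheta)|^2\ge2c\,|\wh P(\vartheta)|^2.
$$
The second term, multiplied by $t^{|x|}$ with $0<t<1$, has the Fourier transform
$$
-\ii\ee^{\ii\theta/2}\big(k_t(\theta{+}\vartheta)+k_t(\theta{-}\vartheta)\big),\quad
k_t(y):=\sum_{x>0}t^x\sin(xy)=\frac{\sqrt t\,(1+t)\sin(y/2)}{1-2t\cos y+t^2}.
$$
By Parseval's identity, it contributes
$$
\frac1\pi\int_0^\pi\frac{{\rm Im}\,\mathfrak m(\theta)}{|\wh R(\theta)|^2}\big(k_t(\theta{+}\vartheta)+k_t(\theta{-}\vartheta)\big)|\wh P(\theta)|^2\dd\theta.
$$
The integrand vanishes for $\theta\le\theta_\kappa$. It is nonnegative for $\theta>\theta_\kappa$, because then $\theta\pm\vartheta\in[0,2\pi]$. Letting $t\to1$ in the absolutely convergent sum proves \eqref{pos}.

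Now let $P=R*(q-\gamma)$, $Y^n=\sum_{m\le n}\ee^{-\ii m\Theta}P^m$, and $y=\sup_{n\le\bar n}|Y^n|<\infty$. Summing \eqref{Z} from $-\infty$ gives
\begin{align*}
(R*Z)^n&=-\ee^{\ii(n+1/2)\Theta}Y^n-\ii\sum_{m\le n}\ee^{\ii(n-m)\Theta}(R*\varphi)^m,\\
(L*s)^n&=-(G*H*P)^n+\sum_{m<n}\frac{\sin((n{-}m)\Theta)}{\cos(\Theta/2)}(L*\varphi)^m.
\end{align*}
The first formula and Lemma~\ref{lem-mult}(i) yield $\sup_n|Z^n|\le C(y+\varepsilon)$. We insert the second formula and $R*q=P+R*\gamma$ in $\mathcal Q_N$. The term with $R*\gamma$ is at most $C\varepsilon(y+\varepsilon)$. The pairing of $P$ with the $\varphi$-term is at most $C\varepsilon y$, since
$$
\sum_{n=m+1}^N\sin((n{-}m)\Theta)P^n=-{\rm Im}\big(\ee^{\ii m\Theta}(Y^N-Y^m)\big).
$$
To the remaining term we apply \eqref{pos} in each coordinate, with $P^n$ replaced by zero for $n>N$. This is allowed because $G*H$ is supported in $j\ge0$. We obtain
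$$
-\eta^2\le\mathcal Q_N\le-c\,|Y^N|^2+C\varepsilon(y+\varepsilon).
$$
The supremum over $N$ gives $y\le C(\eta+\varepsilon)$, and the claim follows.\QED

We now compare the scheme with the problem discretised in space only. Only the abstract structure matters here. In the next theorem we therefore drop the index $h$: the spaces $\calH,\calS$ are any finite-dimensional Hilbert spaces, $B:\calH\to\calS$ is linear, and $\varPsi\ge0=\varPsi(0)$ is convex and lower semicontinuous.

\begin{theorem}[Numerical stability and error in time.]\label{thm-stab}
Let $\tau\|B\|\le\kappa<\sqrt2$ and $\tau\le T$. Let $U^k$ be given by \eqref{scheme} with data $U_0\in\calX$ and $F\in L^1(I;\calX)$. Let $\wt U$ solve \eqref{abs} with data $\wt U_0=(\wt v_0,\wt\Sg_0)$ and $\wt F\in W^{1,1}(I;\calX)$. Assume that there is $p_0\in\partial\varPsi(\wt\Sg_0)$, and put
$$
\varLambda=\big|\wt F(0)-A\wt U_0-(0,p_0)\big|+\|\wt F'\|_{L^1(I;\calX)}.
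$$
Then, with $C$ depending only on $\kappa$,
\begin{align}\label{main}
\max_{0\le k\le T/\tau}|U^k-\wt U(k\tau)|\le C\Big(|U_0-\wt U_0|+\|F-\wt F\|_{L^1(I;\calX)}+\varLambda T^{1/3}\tau^{2/3}\Big).
\end{align}
In particular, $\wt U=0$ gives $\max_k|U^k|\le C(|U_0|+\|F\|_{L^1(I;\calX)})$.
\end{theorem}

\Proof {\it Step 1: extension in time.} For $t<0$, put $\wt U=\wt U_0$, $\wt p=p_0$, and $\wt F=A\wt U_0+(0,p_0)$. For $t>T$, continue the solution with the load $\wt F(T)$. Then the equation in \eqref{abs} holds on $\R$, and $\wt F$ has total variation $\varLambda$. Hence $\|\wt F(\cdot{+}l)-\wt F\|_{L^1(\R;\calX)}\le\varLambda|l|$. We test the equation for $\wt U(\cdot{+}l)-\wt U$ by this difference. Since $A$ is skew and $\partial\varPsi$ is monotone, we get $|\wt U(t{+}l)-\wt U(t)|\le\varLambda|l|$ and
\begin{align}\label{shift}
\int_\R\big\la\wt p(t{+}l)-\wt p(t),\wt\Sg(t{+}l)-\wt\Sg(t)\big\ra\dd t\le\varLambda^2l^2.
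\end{align}
In particular, $\wt U$ and $\wt p$ grow at most linearly in $t$.

For all $k\le0$, we set $U^k=\wt U_0$ and $p^k=p_0$, which redefines $U^0$. Then $p^k\in\partial\varPsi(\Sg^k)$ for all $k\le T/\tau$, and
\begin{align}\label{ext}
\Sg^k=\Sg^{k-1}+\tau Bv^{k-1}-\tau p^k+\int_{I_k}\!\wt g\dd t+\gamma_0^k,\quad
v^k=v^{k-1}-\tau B^*\Sg^k+\int_{I_k}\!\wt f\dd t+\varphi_0^k
\end{align}
with $\sum_k(|\gamma_0^k|+|\varphi_0^k|)\le C(|U_0-\wt U_0|+\|F-\wt F\|_{L^1})$.

{\it Step 2: a comparison sequence.} Let $\ell\ge\tau$, and let $\rho$ be the probability density on $\R$ proportional to $(1+t^2/\ell^2)^{-3}$. Denote by $v_\ell,\Sg_\ell,p_\ell,f_\ell,g_\ell$ the convolutions of $\wt v,\wt\Sg,\wt p,\wt f,\wt g$ with $\rho$. Put
$$
\bar\Sg^k=\Sg_\ell(k\tau),\qquad\bar v^k=\frac1\tau\int_{I_{k+1}}\!v_\ell\dd t,\qquad\bar p^k=\frac1\tau\int_{I_k}p_\ell\dd t.
$$
Then $|(\bar v^k,\bar\Sg^k)-\wt U(k\tau)|\le C\varLambda\ell$. These sequences satisfy \eqref{ext} with the residuals $\gamma_1^k=\int_{I_k}(g_\ell-\wt g)\dd t$ and
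$$
\varphi_1^k=\int_{I_k}\big(f_\ell(k\tau)-\wt f\,\big)\dd t+\int_{-\tau}^\tau\Big(1-\frac{|t|}\tau\Big)\big(v_\ell'(k\tau{+}t)-v_\ell'(k\tau)\big)\dd t.
$$
By the bound on the variation of $\wt F$, the norms of the load terms sum to at most $C\varLambda\ell$. In the last integral, the linear Taylor term cancels, so its norm is at most $\tau^2\int_{I_k\cup I_{k+1}}|v_\ell'''|\dd t$. Moreover, $v_\ell'''=\rho''*\wt v'$, where $|\wt v'|\le\varLambda$ and $\wt v'=0$ for $t<0$. Thus $\int_{-\infty}^{T+\tau}|v_\ell'''|\dd t\le C\varLambda(T{+}\ell)/\ell^2$.

Consequently, $s=\Sg-\bar\Sg$, $w=v-\bar v$ and $q=\tau(p-\bar p)$ satisfy \eqref{lin} for $n\le\bar n:=\lfloor T/\tau\rfloor$ with
\begin{align}\label{eps}
\varepsilon\le C\Big(|U_0-\wt U_0|+\|F-\wt F\|_{L^1}+\varLambda\ell+\varLambda\tau^2\frac{T+\ell}{\ell^2}\Big).
\end{align}
They are $O(|n|^{-4})$ for $n\to-\infty$, hence summable.

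{\it Step 3: signs of the coefficients.} Fix $N\le\bar n$. The sum in \eqref{Q} is
$$
\mathcal Q_N=\sum_{n,m\le N}M_{nm}\la q^n,s^m\ra\quad\text{with }M_{nm}=\sum_{j\le N}R_{j-n}L_{j-m}.
$$
Compared with Lemma~\ref{lem-mult}(iii), only terms with $j>N$ are missing, and these are nonnegative by (ii). Also by (ii), the partial sums $\sum_{j=0}^JL_j$ and $\sum_{j=0}^JR_j$, $J\ge0$, are at least the total sums. Hence
\begin{align}\label{signs}
M_{nn}\le1,\quad M_{nm}\le0\ \text{ for }n\ne m,\quad\sum_{m\le N}M_{nm}\ge\mu,\quad\sum_{n\le N}M_{nm}\ge\mu.
\end{align}
By (i), the row and column sums of $(1{+}|n{-}m|)^6|M_{nm}|$ are bounded by $C_0\mu$ with some $C_0=C_0(\kappa)\ge1$.

We have $\bar\Sg^m=\int\alpha_m\wt\Sg\dd t$ and $\bar p^n=\int\nu_n\wt p\dd t$ with the probability densities
$$
\alpha_m(t)=\rho(m\tau-t),\qquad\nu_n(t)=\frac1\tau\int_{I_n}\rho(y-t)\dd y.
$$
The ratio $\rho(t{+}y)/\rho(t)$ lies between $(1+|y|/\ell)^{\pm6}$. Therefore $|\alpha_m-\alpha_n|\le\frac\tau\ell(1{+}|n{-}m|)^6\alpha_n$, and likewise for $\nu$. From now on let $\ell\ge C_0\tau$. Then \eqref{signs} implies
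\begin{align}\label{signs2}
\sum_{m\le N}M_{nm}\alpha_m(t)\ge0\quad\text{and}\quad\sum_{n\le N}M_{nm}\nu_n(t)\ge0\qquad\text{for all }t.
\end{align}

{\it Step 4: the flow rule.} The Fenchel gap $\gap(p,\Sg)=\varPsi(\Sg)+\varPsi^*(p)-\la p,\Sg\ra$ is nonnegative and vanishes if $p\in\partial\varPsi(\Sg)$. Since all values of $\varPsi$ and $\varPsi^*$ cancel, we have the identity
\begin{align*}
\la p^n{-}\bar p^n,\Sg^m{-}\bar\Sg^m\ra={}&-\gap(p^n,\Sg^m)+\int\alpha_m(t')\,\gap(p^n,\wt\Sg(t'))\dd t'\\
&+\int\nu_n(t)\,\gap(\wt p(t),\Sg^m)\dd t-\iint\nu_n(t)\alpha_m(t')\,\gap(\wt p(t),\wt\Sg(t'))\dd t\dd t'.
\end{align*}
We multiply it by $\tau M_{nm}$ and sum. All four sums converge absolutely, because the gaps grow at most quadratically in $t,t'$ and vanish when both arguments belong to nonpositive times. The first sum is nonnegative, since $\gap(p^n,\Sg^n)=0$ and $M_{nm}\le0$ for $n\ne m$. The second and third are nonnegative by \eqref{signs2}. In the fourth, the terms with $n\ne m$ are nonnegative. For its diagonal, we use $M_{nn}\le1$, the bound $\tau\sum_n\nu_n(t)\alpha_n(t')\le2^6(\rho*\rho)(t'{-}t)$, and
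$$
\gap(\wt p(t),\wt\Sg(t'))\le\gap(\wt p(t),\wt\Sg(t'))+\gap(\wt p(t'),\wt\Sg(t))=\big\la\wt p(t')-\wt p(t),\wt\Sg(t')-\wt\Sg(t)\big\ra.
$$
Together with \eqref{shift}, this gives
$$
\mathcal Q_N\ge-2^6\varLambda^2\int_\R(\rho*\rho)(l)\,l^2\dd l\ge-C\varLambda^2\ell^2.
$$
Lemma~\ref{lem-lin} now yields $|w^n|+|s^n|\le C(\varepsilon+\varLambda\ell)$. In view of \eqref{eps}, the choice $\ell=C_0T^{1/3}\tau^{2/3}$ proves \eqref{main}.\QED

We return to the setting of Sections~\ref{sec-model} and~\ref{sec-scheme}. Let $A_h$ be defined from $B_h$ as $A$ was from $B$. The \emph{semi-discrete problem} is \eqref{abs} on $\calX_h$ with $A_h$ and $\varPsi_h$.

\begin{theorem}[Convergence.]\label{thm-conv}
Let $U_0\in\calX$ with $\varPsi(\Sg_0)<\infty$, let $F\in L^1(I;\calX)$, and let $U$ be the weak solution. If $h\to0$ and $\tau\to0$ subject to \eqref{CFL} with $\kappa<\sqrt2$, then
$$
\max_{0\le k\le T/\tau}|U_h^k-U(k\tau)|\to0.
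$$
\end{theorem}

\Proof For $U\in\calX_h$, put $\calA_hU=A_hU+(0,\partial\varPsi_h(\Sg))+\calX_h^\perp$. This is a maximal monotone operator on $\calX$. We first show that its resolvents converge. The point $(v_h,\Sg_h)=({\rm Id}+\lambda\calA_h)^{-1}(f,g)$ is obtained by minimising \eqref{res} on $\calS_h$ with $B_h^*$ in place of $B^*$, and by projecting $f-\lambda B_h^*\Sg_h$ to $\calH_h$. Let $\Sg$ minimise \eqref{res}. Comparison with $\varPi_h\Sg$ and \eqref{comm} show that the upper limit of the discrete minima is at most the minimum of \eqref{res}.

Along a subsequence, $\Sg_h\rightharpoonup\Sg'$ and $B_h^*\Sg_h\rightharpoonup y$. For $w\in V$, take $w_h\in V_h$ converging to $w$ in $H^1$ and pass to the limit in $\la B_h^*\Sg_h,w_h^\flat\ra=\la\Sg_h,Bw_h\ra$. This gives $\Sg'\in D(B^*)$ and $B^*\Sg'=y$. By lower semicontinuity, $\Sg'=\Sg$ and each of the three terms in \eqref{res} converges. Hence $\Sg_h\to\Sg$ and $B_h^*\Sg_h\to B^*\Sg$ strongly. Thus
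\begin{align}\label{resconv}
({\rm Id}+\lambda\calA_h)^{-1}z\to({\rm Id}+\lambda\calA)^{-1}z\quad\text{for all }z\in\calX,\ \lambda>0.
\end{align}
By \cite[Thm.\,3.16]{Bre}, \eqref{resconv} implies that solutions for $\calA_h$ converge uniformly on $I$ to the solution for $\calA$ whenever their initial values converge in $\calX$ and their loads in $L^1(I;\calX)$.

Given $\delta>0$, choose $\wt U_0\in D(\calA)$ and $\wt F\in W^{1,1}(I;\calX)$ with $|U_0-\wt U_0|+\|F-\wt F\|_{L^1}\le\delta$, and let $\wt U$ be the corresponding solution. Take $W\in\calA\wt U_0$ and put $\wt U_{0h}=({\rm Id}+\calA_h)^{-1}(\wt U_0+W)$. Then $\wt U_{0h}\to\wt U_0$, and $A_h\wt U_{0h}+(0,p_{0h})$ is bounded for suitable $p_{0h}\in\partial\varPsi_h(\wt\Sg_{0h})$. So the semi-discrete solutions with the data $(\wt U_{0h},\wt F_h)$ converge uniformly to $\wt U$, and their constants $\varLambda$ are bounded. By \eqref{main} and \eqref{contr}, the upper limit of the error is at most $C\delta$, and $\delta$ was arbitrary.\QED

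\begin{theorem}[Error in space and time.]\label{thm-rate}
Let $\varOmega$ be the torus, let the material be homogeneous, and let $\psi$ be the indicator function of a closed convex set $K\ni0$. Let $U_0\in H^1$ with $\Sg_0\in K$ a.e., and let $F\in W^{1,1}(I;L^2)\cap L^1(I;H^1)$. If $\tau\le T$ and \eqref{CFL} holds with $\kappa<\sqrt2$, then
$$
\max_{0\le k\le T/\tau}|U_h^k-U(k\tau)|\le C\big(h^{1/2}+\tau^{2/3}\big)
$$
with $C$ independent of $h$ and $\tau$.
\end{theorem}

\Proof Local Poincar\'e inequalities give $|y-Q_hy|+h|B_hQ_hy|\le Ch\|y\|_{H^1}$. Let $U_h$ be the semi-discrete solution with the data $(U_h^0,F_h)$ and the multiplier $p_h\in\partial\varPsi_h(\Sg_h)$. By \eqref{comm}, Theorem~\ref{thm-stab} applies with $p_0=0$ and bounded $\varLambda$. It remains to prove $|U_h-U|\le Ch^{1/2}$.

The solution $U$ is Lipschitz continuous in time. Its spatial translates $U_y=U(\cdot,\cdot{+}y)$ are solutions with translated data, so \eqref{contr} gives $U\in L^\infty(I;H^1)$. Hence $p:=g-\dot\Sg+Bv\in L^\infty(I;\calS)$. By \eqref{VI} and density of the smooth $K$-valued fields, $p\in\partial\varPsi(\Sg)$. Testing the equation for $U_y-U_{y'}$ by this difference gives
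\begin{align}\label{shift2}
\int_0^T\la p_y-p_{y'},\Sg_y-\Sg_{y'}\ra\dd t\le C|y-y'|^2.
\end{align}
Let the superscript $\delta$ denote convolution in space with a standard mollifier $\rho_\delta$ of radius $\delta=h^{1/2}$, and let $\mathcal I_h$ be the nodal interpolation. Put $\bar U=((\mathcal I_hv^\delta)^\flat,\varPi_h\Sg^\delta)$. Then $|\bar U-U|\le C\delta$. By \eqref{comm},
$$
\bar U'+A_h\bar U+(0,\varPi_hp^\delta)=(F^\delta)_h+\big((\mathcal I_h\dot v^\delta)^\flat-Q_h\dot v^\delta,\ \varPi_hB(v^\delta-\mathcal I_hv^\delta)\big).
$$
We have $\|v^\delta\|_{H^2}+\|\dot v^\delta\|_{H^1}+\delta\|\dot v^\delta\|_{H^2}\le C/\delta$. So the right-hand side differs from $F_h$ by at most $C(\delta+h/\delta)$ in $L^1(I;\calX)$. Since $\varPi_h\Sg^\delta$ and $\Sg_h$ are $K$-valued, $\la p_h,\Sg_h-\varPi_h\Sg^\delta\ra\ge0$ and $\la p_y,\Sg_h\ra\le\la p_y,\Sg_y\ra$. Therefore
\begin{align*}
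\la p_h-\varPi_hp^\delta,\Sg_h-\varPi_h\Sg^\delta\ra&\ge-\la p^\delta,\Sg^\delta-\varPi_h\Sg^\delta\ra-\la p^\delta,\Sg_h-\Sg^\delta\ra\\
&\ge-Ch-\frac12\iint\rho_\delta(y)\rho_\delta(y')\la p_y-p_{y'},\Sg_y-\Sg_{y'}\ra\dd y\dd y'.
\end{align*}
We test the equation for $U_h-\bar U$ by this difference and use \eqref{shift2}. This gives $|U_h-\bar U|^2\le C(h+\delta^2+h^2/\delta^2)\le Ch$.\QED

The mid-point return mapping is known from implicit computations \cite{OP,SG}. In the leap-frog scheme, it means replacing the inclusion in \eqref{ret} by
\begin{align}\label{mid}
p^k\in\partial\varPsi_h\big(\tfrac12(\Sg^k+\Sg^{k-1})\big).
\end{align}
Equivalently, $\Sg^k=2({\rm Id}+\frac\tau2\partial\varPsi_h)^{-1}(\frac12(\Sg^k_{\rm tr}+\Sg^{k-1}))-\Sg^{k-1}$, which again costs one local return per step. The yield condition then holds for the averaged stresses.

\begin{proposition}[Mid-point return.]\label{prop-mid}
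For the scheme with \eqref{mid}, Theorems~\ref{thm-stab}--\ref{thm-rate} hold for every $\kappa<2$.
\end{proposition}

\Proof Only Theorem~\ref{thm-stab} has to be checked. Summation of \eqref{energy} gives the conclusion of Lemma~\ref{lem-lin} for any $\kappa<2$, with $\mathcal Q_N=\sum_{n\le N}\la q^n,\frac12(s^n+s^{n-1})\ra$. For the difference of two discrete solutions, the summands are nonnegative by \eqref{mid}. So \eqref{energy} also gives Lipschitz dependence on the data, and we may assume $U_0=\wt U_0$. Steps 1 and 2 are then unchanged. Step 4 applies with $M_{nm}=\delta_{nm}$, and with $\Sg^m$, $\bar\Sg^m$, $\alpha_m$ replaced by their averages over the levels $m$ and $m-1$.\QED

\begin{remark}[The exponent $2/3$.]\upshape
This exponent is the known one for second-order methods and linear problems with data in the domain of the generator \cite{BT}. It cannot be improved in \eqref{main}. Take $\calH=\calS=\R$, $\varPsi=0$, $F=0$, $B=\omega:=(T\tau^2)^{-1/3}$, and $|U_0|=1/\omega$, so that $\varLambda=1$. For $\tau\to0$, the phase error at time $T$ tends to $T\tau^2\omega^3/24=1/24$. The error is thus of the order $1/\omega=T^{1/3}\tau^{2/3}$.
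\end{remark}

\section{Particular examples}\label{sec-exa}

\subsection{Perfect plasticity and hardening}

For $m=0$, $\mathbb A=\mathbb C^{-1}$, and $\psi$ the indicator function of $K$, we recover \eqref{PR}. The von Mises and Tresca criteria are covered. So are non-symmetric sets, as in the associated Drucker--Prager and Mohr--Coulomb models or in no-tension materials, where \eqref{sym} is not available. Linear kinematic and isotropic hardening corresponds to $\chi=(\chi_1,\chi_2)$, to $\mathbb A={\rm diag}(\mathbb C^{-1},\mathbb H^{-1})$ with the hardening moduli $\mathbb H$, and to $K=\{|{\rm dev}\,\sigma+\chi_1|+\chi_2\le\sigma_{\rm Y}\}$, cf.\ \cite{HR}. Theorems~\ref{thm-stab}--\ref{thm-rate} cover all these rate-independent materials.

\subsection{Viscoplasticity and creep}

Perzyna viscoplasticity is obtained with $\psi=c\,{\rm dist}(\Sg,K)^2$, Norton creep with $\psi=c\,|{\rm dev}\,\sigma|^r$, $r>1$, and the Maxwell or Zener rheology with quadratic $\psi$. Theorems~\ref{thm-stab} and~\ref{thm-conv} apply. The constant $C$ in \eqref{main} does not depend on $\psi$, so it does not deteriorate when the viscosity vanishes.

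\section{Sharpness of the CFL condition -- a 1D counterexample}\label{sec-fail}

We consider the periodic bar $\varOmega=\R/\Z$ with $\varrho=\mathbb C=1$, $m=0$, $K=[-1,1]$, and $g=0$. It is initially at rest at the yield stress, $U_0=(0,1)$. For $f=0$, this state is stationary.

\begin{theorem}[Non-convergence for $\kappa>\sqrt2$.]\label{thm-fail}
Let $\kappa>\sqrt2$, $\varepsilon>0$, and $\nu\in\mathbb N$. There are a load $f\in C^\infty(I{\times}\varOmega)$ with $\|f\|_{C^\nu}\le\varepsilon$, a quasi-uniform sequence of meshes with $h\to0$, time steps $\tau$ proportional to $h$ and satisfying \eqref{CFL}, and times $t_h\to0$, such that the exact solution and the solutions of \eqref{scheme} satisfy
$$
|U(t)-(0,1)|\le\varepsilon\ \text{ for all }t\in I,\qquad|U_h^k|\le\varepsilon\ \text{ whenever }t_h\le k\tau\le T.
$$
\end{theorem}

The meshes will have two modes with nearly four steps per period. Their beats make two elements of each mesh cell yield in turn, each time just one step after the stress there had its minimum. In this way the mean stress relaxes while the oscillation keeps growing.

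\medskip
\Proof We may assume $\kappa<2$.

{\it Step 1: the beat.} Take $M\equiv3\pmod4$, and put $\eta=\frac\pi{2M}$, $\theta_\pm=\frac\pi2\pm\eta$, and $c_\pm=\sin(\theta_\pm/2)$. Define $a_0>0$ by $c_+^2/c_-^2=1+2a_0$. We fix $M$ so large that $2c_+<\kappa$ and $2a_0<1$. Note that $\ee^{\ii M\theta_\pm}=\pm1$. The function
$$
\varPhi(x)=c_+\sin(\theta_+x)+c_-\sin(\theta_-x)
$$
is odd and $2M$-periodic. From $\cos(\theta_\pm/2)=c_\mp$ and $c_+^2+c_-^2=1$, we get $\varPhi(\frac12+2j)=(-1)^j\cos(\pi j/M)$ for $j\in\Z$. Every $x\in\Z+\frac12$ has the form $\pm(\frac12+2j)$. Hence
\begin{align}\label{beat}
|\varPhi|\le1\ \text{ on }\Z+\tfrac12,\quad\text{and there }\ \varPhi(x)=1\iff x\in\tfrac12+2M\Z.
\end{align}

{\it Step 2: the mesh.} The unloaded scheme is invariant under a common scaling of $\tau$ and all lengths. We first work with one periodic cell of four elements with the lengths $(l_1,\dots,l_4)=(a,1,a,D)$, where $D\to\infty$ and $a$ is near $a_0$. Stresses are vectors in $\R^4$ with $|\sigma|^2=\sum l_j\sigma_j^2$, and
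$$
(B_hB_h^*\sigma)_j=\frac1{l_j}\sum_\pm\frac{2(\sigma_j-\sigma_{j\pm1})}{l_j+l_{j\pm1}}.
$$
Put $k_1=2/(a{+}1)$ and $k_2=2/(a{+}D)$. The vector $\mathbf e=(1,1,1,1)$ has the eigenvalue $\lambda_0=0$, and $(1,0,-1,0)$ has the eigenvalue $\lambda_-=(k_1{+}k_2)/a$. The other two eigenvectors satisfy $\sigma_1=\sigma_3$. The equations for $\sigma_1-\sigma_2$ and $\sigma_1-\sigma_4$ show that their eigenvalues $\lambda_*<\lambda_+$ are those of
$$
\begin{pmatrix}k_1(1/a+2)&k_2/a\\k_1/a&k_2(1/a+2/D)\end{pmatrix}.
$$
Thus $\lambda_*$ is of the exact order $1/D$, while $\lambda_+\to k_1(1/a+2)$ and $\lambda_+/\lambda_-\to1+2a$, locally uniformly in $a$. The eigenvector for $\lambda_+$ is $(1,y,1,z)$ with
$$
y=\frac{2k_1}{2k_1-\lambda_+}\to-2a,\qquad z=\frac{2k_2}{2k_2-D\lambda_+}=O(D^{-2}).
$$
For large $D$, its signs alternate. On a ring made of any number of such cells, conjugation by ${\rm diag}((-1)^j)$ turns $B_hB_h^*$ into a nonnegative matrix having a positive eigenvector for $\lambda_+$. Hence $\omega_h^2=\lambda_+$ on every such ring.

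Put $m_-=\frac12$, $m_+=1/(2{+}4a_0)$, $d_\pm=2m_\pm/\sin\theta_\pm$, and
$$
\vartheta_\pm=\theta_\pm+\frac{d_\pm}{MD}.
$$
By the intermediate value theorem, for large $D$ we can choose $a=a(D)\to a_0$ so that $\lambda_+/\lambda_-=\sin^2(\vartheta_+/2)/\sin^2(\vartheta_-/2)$. We then choose $\tau$ so that $\tau^2\lambda_\pm=4\sin^2(\vartheta_\pm/2)$. For large $D$, \eqref{CFL} holds because $\tau\omega_h\to2c_+$. The entries of $\Theta$ are $\vartheta_\pm$, $\vartheta_0=0$, and a number $\vartheta_*$ of the exact order $D^{-1/2}$.

Decompose $e_1=(1,0,0,0)=E_0+E_*+E_++E_-$ into eigenvectors. By symmetry, $e_3=(0,0,1,0)=E_0+E_*+E_+-E_-$. We have $|E_i|\le|e_1|=\sqrt a$, so all $E_i$ have bounded components, and
$$
E_0=m_0\mathbf e\ \text{ with }m_0=\frac a{2a{+}1{+}D},\quad E_-=m_-(1,0,-1,0),\quad E_+\to m_+(1,-2a_0,1,0).
$$

{\it Step 3: a growing solution.} For $u\in[\frac12,2]$, define $r>1$ by $1-1/r=m_0/(uD)$, so that $r-1=O(D^{-2})$. For $j\in\Z$, put $q^{jM}=r^je_1/D$ if $j$ is even and $q^{jM}=r^je_3/D$ if $j$ is odd. Put $q^n=0$ for all other $n$. Let $(w^n,s^n)$ be the solution of \eqref{lin} with $\gamma=\varphi=0$ which tends to zero for $n\to-\infty$. Then $s^{n+M}$ equals $rs^n$ with the components 1 and 3 exchanged.

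Let $0\le n<M$ and $x=n+\frac12$. Summing the geometric series in \eqref{Z} gives
\begin{align}\label{Zn}
Z^n=-\sum_{i\in\{0,*,+,-\}}\ee^{\ii x\vartheta_i}z_iE_i,\qquad z_i=\frac1{D\,(1-\epsilon_i\ee^{\ii M\vartheta_i}/r)},
\end{align}
where $\epsilon_-=-1$ and $\epsilon_i=1$ otherwise. Here $z_0E_0=u\mathbf e$, $z_*=O(D^{-1/2})$, and $z_\pm\to\ii/d_\pm$. Since $m_\pm/(d_\pm\cos(\theta_\pm/2))=c_\pm$, we obtain
\begin{align}\label{profile}
s^n=-u\mathbf e+\big(\varPhi(x),\ -2a_0c_+\sin(\theta_+x),\ \varPhi(x{+}M),\ 0\big)+o(1)
\end{align}
for $D\to\infty$, componentwise and uniformly in $u$. In particular, $s^0_1=1-u+o(1)$. By continuity, we can choose $u=u(D)\to1$ with $s_1^0=0$. By \eqref{beat}, \eqref{profile} and $2a_0<1$, all other components of $s^0,\dots,s^{M-1}$ are then negative for large $D$, and none is below $-2-o(1)$.

Thus $s^n\le0$ for all $n\in\Z$, and $q^n\ge0$ is supported where $s^n=0$. Choose $\alpha=1-o(1)$ so that $\alpha s^n\ge-2$ for all $n\le0$. Then $\mathbf e+\alpha s^n$ is the projection of $\mathbf e+\alpha s^n+\alpha q^n$ to $[-1,1]^4$. Hence
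$$
W^n:=(\alpha w^n,\mathbf e+\alpha s^n),\qquad n\le0,
$$
solves the nonlinear scheme \eqref{scheme} without load, and $W^n-(0,\mathbf e)=O(r^{n/M})$ for $n\to-\infty$. By \eqref{Zn} and orthogonality,
$$
\frac{\|W^0\|_\tau^2}{2a+1+D}=(1-\alpha u)^2+O(1/D)\to0.
$$
Given $\varepsilon'>0$, we now fix $D$ so that the left-hand side is at most $\varepsilon'^2$.

{\it Step 4: excitation by a smooth load.} Divide $\R/\Z$ into $J$ scaled copies of the cell, with the scaled time step $\tau_J={\rm const}/J$, and extend $W^n$ periodically. Then $\|W^0\|_\tau\le\varepsilon'$ on $\varOmega$.

Put $n_J=-2M\lceil\sqrt J\,\rceil$. Two loaded steps lead from $U_0$ to $W^{n_J}$. Indeed, the first step gives $\sigma^1=\mathbf e$ and $v^1=\tau_Jf^1$. The range of $B_h$ consists of the stresses with zero mean, and $s^{n_J}$ has negative mean. So we can choose a cell-periodic $f^1$ with zero mean such that $\tau_JB_hv^1=\alpha s^{n_J}+ce_1$ for some $c>0$. As $s_1^{n_J}=0$, the next return mapping gives $\sigma^2=\mathbf e+\alpha s^{n_J}$. We then choose $f^2$ so that $v^2=\alpha w^{n_J}$.

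The nodal values of $f^1$ and $f^2$ are $O(Jr^{-2\sqrt J})$. Take smooth functions biorthogonal to the hat functions of the cell and smooth bumps in the first two time steps, and rescale them. This realises $f^1,f^2$ by a smooth load $f_J$ with compact support in $(0,2\tau_J)\times\varOmega$ and with
$$
\|f_J\|_{C^l}\le C_lJ^{l+1}r^{-2\sqrt J}\to0\qquad\text{for every }l.
$$
Under the load $f_J$, the scheme on the $J$-th mesh reaches $W^0$ at the time $t_J=(2-n_J)\tau_J$, and $t_J\to0$.

On a fixed mesh, the discrete state at a fixed step depends continuously on the load. We can therefore choose $J_1<J_2<\dots$ inductively so that
\begin{itemize}
\item $\|f_{J_i}\|_{C^{\nu+i}}\le2^{-i}\varepsilon'$,
\item the loads $f_{J_1},\dots,f_{J_{i-1}}$ vanish for $t\le t_{J_i}$,
\item adding $\sum_{j>i}f_{J_j}$ changes the state on the $J_i$-th mesh at the time $t_{J_i}$ by at most $\varepsilon'$ in the norm $\|\cdot\|_\tau$.
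\end{itemize}
Then $f=\sum_if_{J_i}$ is smooth and $\|f\|_{C^\nu}\le\varepsilon'$. On the $J_i$-th mesh, $\|U_h^k\|_\tau\le2\varepsilon'$ at the time $t_{J_i}$. By \eqref{sym}, $\|U_h^k\|_\tau\le(2+T)\varepsilon'$ at all later times in $I$. On the other hand, \eqref{contr} gives $|U(t)-(0,1)|\le T\varepsilon'$. In view of \eqref{norm}, a sufficiently small $\varepsilon'$ proves the theorem.\QED

\begin{remark}[One-sided yield conditions.]\upshape
For $K=(-\infty,1]$, the sequence $W^n$ solves the scheme for all $n\in\Z$. The loads $f_J$, which tend to zero in $C^\infty$, then produce discrete solutions of size at least $\ee^{c/\tau}$ at the final time, with $c>0$. So for non-symmetric $K$, even boundedness can fail when $\kappa>\sqrt2$.
\end{remark}

\begin{remark}[Mid-point rule in the plastic strain only.]\label{rem-RPT}\upshape
The scheme of \cite{RPT} combines the new total strain with the averaged plastic strain. In our notation, its flow rule is $p^k\in\partial\varPsi_h(\Sg^k+\frac\tau2p^k)$, which differs from both \eqref{ret} and \eqref{mid}. Without the viscosity assumed in \cite{RPT}, it can amplify perturbations of $(0,1)$ geometrically for every $\kappa\in(0,2)$.

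To see this, take a periodic cell of two elements with the lengths $m_0$ and $1-m_0$, let $\tau\omega_h=\kappa$, and put $q^n=r^n(1,0)$ with $r>1$. Then \eqref{lin} gives
$$
s^n=-r^n\big(g_0m_0(1,1)+g_\kappa(1{-}m_0,-m_0)\big),\qquad g_\beta:=\frac{r(r-1)}{(r-1)^2+\beta^2r}.
$$
Since $g_\kappa<g_0$, we have $s_2^n<0$. For $r\to1$, we have $g_\kappa\to0$ and $g_0\to\infty$. So for small $m_0$ there is $r>1$ with $m_0g_0+(1{-}m_0)g_\kappa=\frac12$, that is, $s_1^n+\frac12q_1^n=0$. The stress $(1,1)+s^n$ then satisfies that flow rule as long as $s_2^n\ge-2$.
\end{remark}

\begin{remark}[Scope of the results.]\upshape
In Theorem~\ref{thm-fail}, the ratio of the element lengths is independent of $h$, but it is large and depends on $\kappa$ and $\varepsilon$. The theorem does not exclude a larger limit on special mesh families, such as uniform ones. The borderline value $\kappa=\sqrt2$ is not decided here. Nonzero boundary tractions and nonconvex stored energies, as in damage, are not treated.
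\end{remark}

\end{document}
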